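\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}

\title[Critical criteria for the biharmonic map heat flow]{On critical regularity criteria for the biharmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak solutions of
$$\partial_tu+\Delta^2u\perp T_uN,\qquad (x,t)\in\R^n\times\R,$$
where $N$ is a closed submanifold of a Euclidean space, and we answer two questions of Hineman, Huang and Wang. We prove that a solution is smooth whenever $\partial_tu$ is bounded, and $\nabla^2u$ is small, in the scale invariant $L^2$ Morrey norms. This holds for every target. We also prove that the endpoint Serrin condition
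$$\nabla^2u\in L^\infty_tL^{n/2}_x$$
does not imply regularity in any dimension $n\geq5$. The counterexample takes values in an embedded $n$-sphere, has smooth initial data and constant boundary data, and is discontinuous at exactly one point. Thus the analogue of the Escauriaza--Seregin--\v{S}ver\'ak theorem, which is true for the harmonic map heat flow, is false for the biharmonic one.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $N\subset\R^d$ be a smooth closed submanifold. Extrinsic biharmonic maps are the critical points of $\frac12\int|\Delta u|^2$ among maps with values in $N$. Their regularity theory begins with Chang, Wang and Yang \cite{CWY}, who treated round spheres by writing the equation in divergence form. For general targets this form is not available, and gauge transformations were used in its place by Wang \cite{W04}, Lamm and Rivi\`ere \cite{LR} and Struwe \cite{St}.

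The corresponding gradient flow is
\begin{equation}\label{flow}
\partial_tu+\Delta^2u\perp T_uN .
\end{equation}
In the critical dimension $n=4$ it was studied in \cite{La,Ga,W07}. Much less is known in higher dimensions. Moser \cite{Mo} constructed global weak solutions for $n\leq8$, and Wang \cite{W12} proved well-posedness for data which are small in BMO. There is no maximum principle, and the recent monotonicity formula of M\"ader-Baumdicker and Neumann \cite{MN} concerns $n\leq4$. It is therefore natural to ask which scale invariant conditions force a weak solution to be smooth.

Hineman, Huang and Wang \cite{HHW} established two such criteria. The first requires that
\begin{equation}\label{HHWsmall}
r^{2p-n-4}\iint_{Q_r}\bigl(|\nabla^2u|^p+r^{2p}|\partial_tu|^p\bigr)
\end{equation}
be small on all parabolic cylinders $Q_r$, for some $p\in(3/2,2]$. It was proved when $N$ is a round sphere, and Remark 1.2 in \cite{HHW} asks whether it holds, with $p=2$, for every $N$. The second criterion is valid for every $N$ and is the Serrin condition
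\begin{equation}\label{Serrin}
\nabla^2u\in L^q_tL^p_x,\qquad \frac np+\frac4q=2,\qquad q<\infty .
\end{equation}
Remark 1.9 in \cite{HHW} asks whether this result extends to the endpoint $p=n/2$, $q=\infty$. To our knowledge the first question, and the second one for $n\geq5$, have remained open.

The endpoint in \eqref{Serrin} is special because the norm does not become small on small cylinders. For the Navier--Stokes equations the endpoint criterion is the theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. For the harmonic map heat flow, where the condition reads $\nabla u\in L^\infty_tL^n_x$, it was proved for $n\geq4$ and all closed targets by Wang \cite{W08}.

We show that the answer to the first question is yes, and that the time derivative need not be small, see Theorem \ref{eps}. We show that the answer to the second question is no in every dimension $n\geq5$, see Theorem \ref{shrinker} and Theorem \ref{endpoint}. The singularity is self-similar, with a profile that converges to a point faster than any power.

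\subsection{Organization of the paper}
Section \ref{prelim} contains notation, the definition of weak solutions and the results that we quote. The three theorems are stated in Section \ref{main}, where we also outline the arguments and their sources. Section \ref{gauge} constructs the test functions used in Section \ref{decay} to prove Theorem \ref{eps}. Theorem \ref{shrinker} and Theorem \ref{endpoint} are proved in Section \ref{profile} and Section \ref{clamped}, which are independent of the two preceding sections. Section \ref{conc} lists what is left open.

\section{The flow, weak solutions and linear theory}\label{prelim}

For $z=(x,t)\in\R^{n+1}$ we let $Q_r(z):=B_r(x)\times(t-r^4,t]$, $Q_r:=Q_r(0)$ and $\rho(z):=|x|+|t|^{1/4}$. The symbol $\nabla$ refers to the $x$-variables, and $\cH:=\partial_t+\Delta^2$.

\subsection{The target}
We fix a closed tubular neighbourhood $\mathcal O$ of $N$ on which the nearest point projection $\Pi$ is smooth. For $q\in\mathcal O$ let $P(q)$ be the orthogonal projection onto $T_{\Pi(q)}N$, and let $P^\perp:=I-P$. For $p,q\in N$ and $v\in W^{2,2}(B_1,N)$ we have
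\begin{equation}\label{normal}
|P^\perp(p)(q-p)|\leq C|q-p|^2,\qquad |P^\perp(v)\nabla^2v|\leq C|\nabla v|^2 .
\end{equation}
Since $v$ is bounded, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\int_{B_1}|\nabla v|^4\leq C+C\int_{B_1}|\nabla^2v|^2 .
\end{equation}
A vector field $\xi$ is called \emph{tangent along $v$} if $P(v)\xi=\xi$ almost everywhere.

\subsection{Definition of weak solutions}
\begin{defn}
Let $\Omega\subset\R^n$ be a bounded open set and $J$ a bounded interval. A map $u\in L^2(J,W^{2,2}(\Omega,N))$ with $\partial_tu\in L^2(\Omega\times J)$ is a weak solution of \eqref{flow} if
\begin{equation}\label{weak}
\iint\partial_tu\cdot\varphi+\Delta u\cdot\Delta(P(u)\varphi)=0
\end{equation}
for all smooth $\R^d$-valued $\varphi$ with compact support in the interior of $\Omega\times J$.
\end{defn}

Expanding $\Delta(P(u)\varphi)$ gives the distributional equation used in \cite{HHW}. By mollification and \eqref{GN}, for almost every $t$ we have
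\begin{equation}\label{slice}
\int\partial_tu(t)\cdot\xi+\Delta u(t)\cdot\Delta\xi=0
\end{equation}
for all compactly supported $\xi\in W^{2,2}\cap L^\infty$ which are tangent along $u(t)$. We use the representative of $u$ which is continuous in $t$ with values in $W^{1,2}_{\rm loc}$. We need the following result on higher regularity.

\begin{thm}[{\cite[Proposition 6.1]{HHW}}]\label{higher}
Let $n\geq4$ and $0<\alpha<1$. A weak solution $u\in C^\alpha(Q_2,N)$ of \eqref{flow} is smooth in $Q_1$. Each derivative $\nabla^ku$ is bounded in $Q_1$ in terms of the $C^\alpha$ norm and the $L^2_tW^{2,2}_x$ norm of $u$ in $Q_2$.
\end{thm}

\subsection{Linear theory}\label{linear}
Let $\Gamma$ be the fundamental solution of $\cH$, equal to zero for $t\leq0$. It is smooth in $\R^{n+1}\setminus\{0\}$, and
\begin{equation}\label{Gamma}
|\partial_t^i\nabla^j\Gamma|\leq C\rho^{-n-4i-j},\qquad
\|\partial_t^i\nabla^j\Gamma(\cdot,t)\|_{L^1}\leq Ct^{-i-j/4}\quad(t>0).
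\end{equation}
We say that $w$ is \emph{clamped} in $\Omega$ if $w$ and $\nabla w$ vanish on $\partial\Omega$. Let $\Omega$ be smooth and bounded, and let $F\in L^\infty(\Omega\times(-1,1))$. Then $\cH w=F$ has a unique clamped solution with $w(\cdot,-1)=0$ and $\partial_tw,\nabla^4w\in L^q$ for all $q<\infty$. Its derivatives $\nabla^jw$, $j\leq3$, are H\"older continuous and bounded by $C\|F\|_\infty$. For this, and for the local $L^q$ and Schauder estimates, see \cite{So}.

We also use two facts about operators on a complex Banach space $E$. The first is the analytic Fredholm theorem: if $A(\zeta)$ is a holomorphic family of compact operators on a connected open set, and $I+A(\zeta)$ is invertible at one point, then it is invertible outside a discrete set. The second is the operator valued Wiener lemma \cite{BP}, see also \cite{Pr}: if $k\in L^1(\R,\mathcal L(E))$ and $I+\int e^{i\tau\sigma}k(\sigma)\dd\sigma$ is invertible for all $\tau\in\R$, then the convolution operator $I+k*{}$ has an inverse of the same form.

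\section{Statement of our results}\label{main}

\begin{thm}\label{eps}
Let $n\geq4$, let $N\subset\R^d$ be a smooth closed submanifold and let $M\geq1$. There is $\varepsilon=\varepsilon(n,N,M)>0$ with the following property. Let $u$ be a weak solution of \eqref{flow} in $Q_1$ such that
\begin{equation}\label{hyp}
r^{-n}\iint_{Q_r(z)}|\nabla^2u|^2\leq\varepsilon^2,\qquad
r^{4-n}\iint_{Q_r(z)}|\partial_tu|^2\leq M^2
\end{equation}
for all $Q_r(z)\subset Q_1$. Then $u$ is smooth in $Q_{1/2}$, and $|\nabla^ku|\leq C(n,N,M,k)$ there for all $k\geq1$.
\end{thm}

The next two theorems concern the endpoint of \eqref{Serrin}.

\begin{thm}\label{shrinker}
Let $n\geq5$. There exist a smooth submanifold $N$ of some $\R^d$, diffeomorphic to $S^n$, a point $p\in N$ near which $N$ is a flat disc, and a diffeomorphism $U:\R^n\to N\setminus\{p\}$, such that
$$|\nabla^k(U-p)(y)|\leq C_ke^{-|y|}\qquad\text{for all }k\geq0,$$
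and such that $U(x/|t|^{1/4})$ solves \eqref{flow} in $\R^n\times(-\infty,0)$.
\end{thm}

\begin{thm}\label{endpoint}
Let $n\geq5$, let $N$ and $p$ be as in Theorem \ref{shrinker}, and let $\Omega\subset\R^n$ be a smooth bounded domain. There exist $x_0\in\Omega$, $T>0$ and a weak solution $u:\Omega\times[-T,T]\to N$ of \eqref{flow} such that
\begin{itemize}
\item[(i)] $u$ is smooth in $(\overline\Omega\times[-T,T])\setminus\{(x_0,0)\}$, and $u-p$ is clamped,
\item[(ii)] $\sup_t\bigl(\|\nabla^2u(t)\|_{L^{n/2}(\Omega)}+\|\nabla u(t)\|_{L^n(\Omega)}\bigr)<\infty$,
\item[(iii)] $u$ has no limit at $(x_0,0)$.
\end{itemize}
\end{thm}

\begin{rem}
With $M=1$, Theorem \ref{eps} contains the criterion \eqref{HHWsmall} for $p=2$ and arbitrary $N$. Theorem \ref{endpoint} is set in the initial-boundary value problem of \cite[Theorem 1.8]{HHW}, and shows that the conclusion of that theorem fails for $p=n/2$, $q=\infty$.
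\end{rem}

\begin{rem}
Extend the solution in Theorem \ref{shrinker} by the constant $p$ for $t\geq0$. For $t<0$ the norm $\|\nabla^ku(t)\|_{L^{n/k}}$ is finite and independent of $t$, for each $1\leq k\leq n$, while the energy is a multiple of $|t|^{(n-4)/4}$. Hence the criterion also fails for the Cauchy problem, and a non-constant finite energy solution can become constant in finite time with no jump in the energy.
\end{rem}

\subsection{Proofs}
For Theorem \ref{eps} we extend each time slice of $u$ to one more variable $\lambda>0$ by mollification. We then transport a fixed tangent vector parallelly from $\lambda=1$ to $\lambda=0$. The covariant derivatives of the resulting field are integrals of curvature terms, and these can be estimated pointwise by a maximal function. Testing the equation with this field shows that the tangential part of $u$ almost solves the linear equation. The error is a small multiple of a weak oscillation of $u$, which therefore decays. No local energy inequality is needed.

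For Theorem \ref{shrinker} we construct the map first and let $N$ be the closure of its image. For equivariant maps the equation then reduces to one scalar quadratic identity, which is additive in the components of the map. We show by duality that any error in this identity can be almost cancelled by adding components, and we remove what is left by an explicit formula. Theorem \ref{endpoint} follows by a perturbation argument in weighted spaces, which needs no information on the stability of $U$.

\subsection{Perspectives: gauges and backward uniqueness}
Parallel transport in an auxiliary scale variable is the idea behind Tao's caloric gauge \cite{Ta}. The observation that mollifications of a map with small mean oscillation stay near $N$ is due to Schoen and Uhlenbeck \cite{SU}. Our pointwise estimates follow the interpolation method of Hedberg \cite{He}, see also \cite{MS}. The scheme of proving decay for a supremum of oscillations is that of \cite{CWY,HHW}. Solving a quadratic constraint by adding oscillating components goes back to Nash \cite{Na}, and targets have been built to fit a prescribed singularity in, for instance, \cite{Wh,To}.

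The proofs in \cite{ESS,W08} depend on backward uniqueness for the heat operator outside a ball. The operator $\cH$ lacks this property: Lemma \ref{ends} below gives a non-trivial solution of $\cH w=0$ outside a ball which decays rapidly in space and vanishes at $t=0$. Theorem \ref{shrinker} shows that this exterior solution can be filled in by a solution of the nonlinear flow.

\section{An almost parallel vector field obtained by extension}\label{gauge}

In this section and the next, $C$ depends only on $n$ and $N$. Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\geq0$ and $\int\eta=1$, and let $\eta_\lambda:=\lambda^{-n}\eta(\cdot/\lambda)$. For $v\in W^{2,2}(B_2,N)$ we write $v_\lambda:=\eta_\lambda*v$ on $B_1$, for $0<\lambda\leq1$. We assume throughout the section that, for some $p\in N$ and $0<b\leq1$,
\begin{equation}\label{ass}
v_\lambda\in\mathcal O,\qquad |v_1-p|\leq b,\qquad
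\lambda|\nabla_{x,\lambda}v_\lambda|+\lambda^2|\nabla\nabla_{x,\lambda}v_\lambda|\leq b
\end{equation}
on $B_1\times(0,1]$. With $\mathcal M$ the Hardy--Littlewood maximal operator, we let
$$m:=b+\mathcal M(1_{B_2}|\nabla^2v|)\in L^2(B_1).$$

\begin{lem}\label{field}
Let $a\in T_pN$, $|a|\leq1$. There is $X\in W^{2,2}(B_1,\R^d)$, tangent along $v$, such that almost everywhere $|X|\leq1$, $|\nabla^2X|\leq Cm$ and
$$|X-P(v)a|+|P(v)\nabla X|+|P(v)\nabla^2X|+|\nabla X|^2+|\nabla v|^2\leq Cbm .$$
\end{lem}

\begin{proof}
Fix a point where $m$ is finite. Let $s:=(bm)^{1/2}$ and $\omega(\lambda):=\min\{b/\lambda,\lambda m\}$. Then
\begin{equation}\label{omega}
b\leq s\leq m,\qquad \omega\leq s,\qquad\int_0^1\omega\,\frac{\mathrm d\lambda}\lambda\leq2s .
\end{equation}
We have $\partial_\lambda v_\lambda=\lambda\,\tilde\eta_\lambda*\Delta v$, where $\tilde\eta(x):=\int_{|x|}^\infty r\eta(r)\dd r$ belongs to $C_c^\infty(B_1)$. This identity and \eqref{ass} give
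\begin{equation}\label{vl}
|\partial_\lambda v_\lambda|+\lambda|\nabla\partial_\lambda v_\lambda|+\lambda|\nabla^2v_\lambda|\leq C\omega(\lambda).
\end{equation}
Integrating from $\lambda=1$ and using \eqref{omega}, we get
\begin{equation}\label{vs}
|v_\lambda-p|+|\nabla v_\lambda|\leq Cs .
\end{equation}

Write $P=P(v_\lambda)$, a smooth function on $B_1\times(0,1]$. Differentiating $P^2=P$ gives
\begin{equation}\label{PP}
P(\partial P)=(\partial P)P^\perp,\qquad |P(\nabla^2P)P|\leq C|\nabla P|^2,
\end{equation}
where $\partial$ is any first derivative. For fields $Z=PZ$ let $D_\lambda Z:=P\partial_\lambda Z$ and $D_iZ:=P\partial_iZ$. Then $|\partial_\lambda|Z||\leq|D_\lambda Z|$ and
\begin{equation}\label{comm}
\partial_iZ=D_iZ+(\partial_iP)Z,\qquad
D_\lambda D_iZ-D_iD_\lambda Z=F_iZ,
\end{equation}
where $F_i:=[\partial_\lambda P,\partial_iP]$. By \eqref{ass}--\eqref{vs},
\begin{align*}
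|F_i|&\leq C|\partial_\lambda v_\lambda||\nabla v_\lambda|\leq Cb\,\omega/\lambda,\\
|\nabla F_i|&\leq C|\nabla\partial_\lambda v_\lambda||\nabla v_\lambda|
+C|\partial_\lambda v_\lambda|\bigl(|\nabla^2v_\lambda|+|\nabla v_\lambda|^2\bigr)\leq Cs\,\omega/\lambda .
\end{align*}

Let $X_\lambda$ solve $\partial_\lambda X_\lambda=(\partial_\lambda P)X_\lambda$ with $X_1=P(v_1)a$. By \eqref{PP} we have $\partial_\lambda(P^\perp X_\lambda)=-(\partial_\lambda P)P^\perp X_\lambda$. Hence $X_\lambda=PX_\lambda$, $D_\lambda X_\lambda=0$ and $|X_\lambda|\leq1$. Note that $|P^\perp a|\leq C|v_\lambda-p|$. At $\lambda=1$ we have $D_iX_1=(\partial_iP)P^\perp a$, and so
$$|D_iX_1|+|D_jD_iX_1|\leq Cb^2 .$$
By \eqref{comm}, $D_\lambda D_iX_\lambda=F_iX_\lambda$. Integration in $\lambda$ gives
$$|D_iX_\lambda|\leq Cbs\leq Cs^2,\qquad|\nabla X_\lambda|\leq Cs .$$
Next, $D_\lambda D_jD_iX_\lambda=F_jD_iX_\lambda+D_j(F_iX_\lambda)$, which is bounded by $Cs\,\omega/\lambda$. Hence $|D_jD_iX_\lambda|\leq Cs^2$. By \eqref{comm},
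$$\partial_j\partial_iX_\lambda=D_jD_iX_\lambda+(\partial_jP)D_iX_\lambda+(\partial_iP)\partial_jX_\lambda+(\partial_j\partial_iP)X_\lambda .$$
Using \eqref{PP} and $|\nabla^2P|\leq Cm$, we obtain $|P\nabla^2X_\lambda|\leq Cs^2$ and $|\nabla^2X_\lambda|\leq Cm$. Finally, $X_\lambda-Pa$ vanishes at $\lambda=1$, and $D_\lambda(X_\lambda-Pa)=-(\partial_\lambda P)P^\perp a$ is bounded by $Cs\,\omega$. Therefore $|X_\lambda-Pa|\leq Cs^2$.

The fields $X_\lambda$ are bounded in $W^{2,2}(B_1)$. Let $X$ be a weak limit along a sequence $\lambda\to0$. Since $P(v_\lambda)\to P(v)$ boundedly and almost everywhere, all the bounds pass to the limit. So does \eqref{vs}, which gives the bound for $\nabla v$.
\end{proof}

\begin{lem}\label{almost}
Let $F\in L^2(B_1)$ be tangent along $v$. Assume that $\int F\cdot\xi+\Delta v\cdot\Delta\xi=0$ for all $\xi\in W^{2,2}\cap L^\infty$ which are tangent along $v$ and compactly supported in $B_1$. Then, for $a$ as above and all real valued $\varphi\in C_c^\infty(B_1)$,
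$$\Bigl|\int(F\cdot a)\varphi+(\Delta v\cdot a)\Delta\varphi\Bigr|\leq Cb\,\|\varphi\|_{C^2}\int_{B_1}m\,(1+m+|F|).$$
\end{lem}

\begin{proof}
Take $\xi=\varphi X$. As $F$ is tangent, $|F\cdot(X-a)|=|F\cdot(X-P(v)a)|\leq Cbm|F|$. The tangential part of $\Delta v$ is bounded by $Cm$. Its normal part is bounded by $Cbm$, by \eqref{normal} and Lemma \ref{field}. Treating the two parts separately, Lemma \ref{field} gives
$$|\Delta v\cdot(X-a)|+|\Delta v\cdot\nabla X|+|\Delta v\cdot\Delta X|\leq Cbm(1+m).$$
The claim follows on expanding $\Delta(\varphi X)$.
\end{proof}

\section{Decay of a weak oscillation: proof of Theorem \ref{eps}}\label{decay}

For $z=(x,t)$ we define
$$\osc(z,r):=\sup\Bigl|\int u(x+ry,t_1)\psi_1(y)\dd y-\int u(x+ry,t_2)\psi_2(y)\dd y\Bigr| .$$
The supremum is over $t_1,t_2\in(t-r^4,t]$ and over $\psi_1,\psi_2\in C_c^\infty(B_1)$ with $\|\psi_i\|_{C^4}\leq1$ and $\int\psi_1=\int\psi_2$. For a cylinder $Q$ we let
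$$b(Q):=\sup\{\osc(z,r):Q_r(z)\subset Q\}.$$
Given $0<\delta\leq1$, we say that $u$ is \emph{$\delta$-small in $Q$} if, for all $Q_r(x,t)\subset Q$, the bounds \eqref{hyp} hold with $\delta$ in place of $\varepsilon$ and
\begin{equation}\label{grad}
r^{2-n}\int_{B_r(x)}|\nabla u(t')|^2\leq\delta^2\qquad\text{for all }t'\in(t-r^4,t].
\end{equation}

\begin{lem}\label{reduce}
Given $\delta$ and $M$ there are $\varepsilon,r_0>0$ such that \eqref{hyp} implies that $u$ is $\delta$-small in $Q_{r_0}(z_0)$ for all $z_0\in Q_{1/2}$. Moreover, if a weak solution is $\delta$-small in $Q$, then $b(Q)\leq C\delta$.
\end{lem}

\begin{proof}
Let $K\geq2$ and $Q_{Kr}(z)\subset Q_1$. Since $u$ is bounded, the mean of $\nabla u(t)$ over $B_{Kr}(x)$ is at most $C/(Kr)$. The Poincar\'e inequality on that ball gives
$$r^{-n-2}\iint_{Q_{2r}(z)}|\nabla u|^2\leq CK^{n+2}\varepsilon^2+CK^{-2}=:\kappa^2 .$$
For a spatial cutoff $\chi$ we have $\frac{\mathrm d}{\mathrm dt}\int\chi^2|\nabla u|^2=-2\int\partial_tu\cdot\operatorname{div}(\chi^2\nabla u)$. Hence the left side of \eqref{grad} is at most $C\kappa^2+CM(\varepsilon+\kappa)$. We choose $K$ large, then $\varepsilon$ small, and $r_0=1/(8K)$.

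For the second claim we scale to $Q_r(z)=Q_1$. When $t_1=t_2$ the bound follows from \eqref{grad} and the Poincar\'e inequality. To compare different times we use \eqref{weak}, which gives
$$\Bigl|\frac{\mathrm d}{\mathrm dt}\int u\,\psi_1\Bigr|\leq C\int_{B_1}|\nabla^2u|\bigl(1+|\nabla u|^2+|\nabla^2u|\bigr).$$
By \eqref{GN}, the time integral of the right side is at most $C\delta$.
\end{proof}

\begin{lem}\label{step}
Let $u$ be a weak solution which is $\delta$-small in $Q_2$, where $\delta$ is small in terms of $n$ and $N$. Then, for $0<\theta\leq1/4$,
$$\osc(0,\theta)\leq C\bigl(\theta+\theta^{-n-2}M\delta\bigr)\,b(Q_2).$$
\end{lem}

\begin{proof}
Let $b:=b(Q_2)\leq C\delta$, which we may assume to be positive. Let $u_\lambda$ be the spatial mollification of $u$, and let $c:=u_1(0,0)$. The derivatives of $\eta_\lambda$ with respect to $x$ and $\lambda$ have mean zero. Hence, on $Q_1$ and for $\lambda\leq1$,
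\begin{equation}\label{ul}
|u_1-c|+\lambda|\nabla_{x,\lambda}u_\lambda|+\lambda^2|\nabla\nabla_{x,\lambda}u_\lambda|\leq Cb .
\end{equation}
By \eqref{grad} and the Poincar\'e inequality, $u_\lambda$ is within distance $C\delta$ of $N$. Let $p:=\Pi(c)$.

We first treat the normal part of $u-p$. For $t\in(-1,0]$ and $\lambda\leq1$, \eqref{grad} and \eqref{ul} give
$$\|u(t)-c\|_{L^2(B_1)}\leq\|u(t)-u_\lambda(t)\|_{L^2(B_1)}+Cb/\lambda\leq C(\lambda\delta+b/\lambda).$$
Take $\lambda=\min\{1,(b/\delta)^{1/2}\}$. Since $|u-p|\leq2|u-c|$, it follows from \eqref{normal} that
\begin{equation}\label{perp}
\int_{B_1}|P^\perp(p)(u(t)-p)|\leq C\delta b .
\end{equation}
So the normal part contributes at most $C\theta^{-n}\delta b$ to $\osc(0,\theta)$. As $c-p$ is normal at $p$, \eqref{perp} also gives $|c-p|\leq Cb$. Thus \eqref{ass} holds for $v=u(t)$ with $Cb$ in place of $b$.

We turn to the tangential part. Let $a\in T_pN$ be a unit vector and $f:=(u-p)\cdot a$. By \eqref{slice} and Lemma \ref{almost}, for almost every $t\in(-1,0)$ and all $\varphi\in C_c^\infty(B_1)$,
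\begin{equation}\label{appr}
\Bigl|\int\partial_tf\,\varphi+f\Delta^2\varphi\Bigr|\leq bH(t)\|\varphi\|_{C^2},\qquad\int_{-1}^0H\leq CM\delta .
\end{equation}
Here we used that $\iint_{Q_1}m^2\leq C\delta^2$, by the maximal theorem. Comparing $\varphi$ at time $t$ with $(\int\varphi)\eta$ at time $0$, we also have
\begin{equation}\label{dist}
\Bigl|\int f(t)\varphi\Bigr|\leq Cb\|\varphi\|_{C^4}.
\end{equation}

Let $t_i$ and $\psi_i$ be as in the definition of $\osc(0,\theta)$. Fix $\chi\in C_c^\infty(B_1\times(-1,1))$ with $\chi=1$ on $Q_{1/2}$. For $t<t_i$ let
$$\varphi_i(x,t):=\chi(x,t)\int\Gamma(x-\theta y,t_i-t)\psi_i(y)\dd y,\qquad E_i:=(\partial_t-\Delta^2)\varphi_i,$$
and let $E_i:=0$ for $t_i\leq t\leq0$. By \eqref{Gamma}, $\|\varphi_i(t)\|_{C^2}\leq C\theta^{-n-2}$. We integrate $\frac{\mathrm d}{\mathrm dt}\int f\varphi_i$ over $(-1,t_i)$ and use \eqref{appr}. This gives
$$\Bigl|\int f(\theta y,t_i)\psi_i(y)\dd y-\iint_{Q_1}fE_i\Bigr|\leq C\theta^{-n-2}M\delta b .$$
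Every term of $E_i$ contains a derivative of $\chi$, so in $E_i$ the kernel is evaluated only at a fixed distance from its singularity. Replacing $(\theta y,t_i)$ by $(0,0)$ in the kernel therefore changes $E_i(t)$ by at most $C\theta$ in $C^4$. Since $\int\psi_1=\int\psi_2$, we obtain $\|E_1(t)-E_2(t)\|_{C^4}\leq C\theta$. By \eqref{dist}, $|\iint f(E_1-E_2)|\leq C\theta b$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{eps}}
Choose $\theta$, and then $\delta$, so that the factor in Lemma \ref{step} is at most $1/2$. Take $\varepsilon$ and $r_0$ from Lemma \ref{reduce}. Suppose that $u$ is $\delta$-small in $Q_R(z)$. If $Q_r(z')\subset Q_{\theta R/4}(z)$, then $Q_{2r/\theta}(z')\subset Q_R(z)$. The rescaled Lemma \ref{step} thus yields
$$b(Q_{\theta R/4}(z))\leq\tfrac12\,b(Q_R(z)).$$
By iteration there is $\alpha\in(0,1)$ such that $\osc(z,r)\leq C(r/r_0)^\alpha$ whenever $z\in Q_{r_0/2}(z_0)$, $z_0\in Q_{1/2}$ and $r\leq r_0/2$. It follows that $\lambda|\partial_\lambda u_\lambda|\leq C(\lambda/r_0)^\alpha$, and hence that $|u-u_\lambda|\leq C(\lambda/r_0)^\alpha$. It also follows that $|u_\lambda(z)-u_\lambda(z')|\leq C(\lambda/r_0)^\alpha$ when $\rho(z-z')\leq\lambda\leq r_0/4$. Therefore $u$ is H\"older continuous in $Q_{r_0/2}(z_0)$, with a bound depending only on $n$, $N$ and $M$. Theorem \ref{higher} finishes the proof. \qed

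\section{A rapidly decaying shrinker: proof of Theorem \ref{shrinker}}\label{profile}

Let $n\geq5$ and $\cL:=\Delta^2+\frac14y\cdot\nabla$. If $u=U(x/|t|^{1/4})$ and $t<0$, then $\cH u=|t|^{-1}(\cL U)(x/|t|^{1/4})$. If $U$ parametrizes $N\setminus\{p\}$, then \eqref{flow} is equivalent to
\begin{equation}\label{orth}
\partial_iU\cdot\cL U=0,\qquad i=1,\dots,n .
\end{equation}

\subsection{Equivariant maps}
Write $y=r\omega$ with $\omega\in S^{n-1}$. Let $Y_l$ be the vector formed by an orthonormal basis of the spherical harmonics of degree $l$, multiplied by the constant which makes $|Y_l|\equiv1$. We take $Y_0=1$ and $Y_1=\omega$. A \emph{block} is a map $h(r)Y_l(\omega)$, and an \emph{equivariant map} is a finite list of blocks. With $\lambda_l:=l(l+n-2)$ we have $\cL(hY_l)=(\cL_lh)Y_l$, where
$$\cL_lh=\Bigl(\partial_r^2+\frac{n-1}r\partial_r-\frac{\lambda_l}{r^2}\Bigr)^2h+\frac r4h' .$$
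Since $|Y_l|\equiv1$, the angular derivatives of an equivariant map $V$ are orthogonal to $\cL V$. So \eqref{orth} reduces to the vanishing of the radial function
$$\cR(V):=\partial_rV\cdot\cL V=\sum_{\text{blocks}}h'\,\cL_lh .$$
Clearly $\cR(V_1,V_2)=\cR(V_1)+\cR(V_2)$ and $\cR(cV)=c^2\cR(V)$.

Consider a pair of blocks of degree zero, written as a complex function $g(r)$ with $g'=ve^{i\phi}$, where $v$ and $\phi$ are real. Let $q:=v^2(\phi')^2$. Then
$$g'\cdot g''=vv',\qquad g'\cdot g'''=vv''-q,\qquad g'\cdot g''''=vv'''-\tfrac32q' .$$
As $\cL_0g=g''''+2(n-1)r^{-1}g'''$ plus terms in $g''$ and $g'$, we obtain
\begin{equation}\label{twist}
\cR(g)=\mathcal S(v)-\tfrac32r^{-\gamma}\bigl(r^\gamma v^2(\phi')^2\bigr)',\qquad\gamma:=\tfrac43(n-1),
\end{equation}
where $\mathcal S(v)$ does not depend on $\phi$. The assumption $n\geq5$ is used in the form $\gamma>4$.

\begin{lem}\label{ends}
The equation $\cL_1h=0$ has a solution $h_0$ such that $h_0(r)\omega$ is smooth in $\R^n$ and $h_0'(0)=1$. It also has a solution $h_\infty$ on $[1,\infty)$ with $h_\infty>0$, $h_\infty'<0$ and $|h_\infty^{(k)}|\leq C_ke^{-r}$ for all $k\geq0$.
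\end{lem}

\begin{proof}
We have $\Delta(|y|^ky)=k(k+n)|y|^{k-2}y$. Hence we can take the entire function $h_0=\sum_{j\geq0}c_jr^{4j+1}$, where $c_0=1$ and
$$4j(4j+n)(4j-2)(4j+n-2)\,c_j=-\tfrac14(4j-3)\,c_{j-1}.$$

For $h_\infty$ we use a classical argument of Hartman and Wintner, see \cite[Chapter XIV]{Ha}. On blocks of degree one the Laplacian acts as $h\mapsto(r^{1-n}(r^{n-1}h)')'$. With $z_1=r^{n-1}h$, the equation $\cL_1h=0$ is therefore equivalent to
$$z_1'=-r^{n-1}z_2,\quad z_2'=-r^{1-n}z_3,\quad z_3'=-r^{n-1}z_4,\quad z_4'=-\frac r4z_2-\frac{n-1}4r^{1-n}z_1 .$$
The solution with value $(1,1,1,1)$ at $r=j$ has positive components on $[1,j]$. Normalize it to have length one at $r=1$, and let $j\to\infty$ along a subsequence. We obtain a non-trivial solution on $[1,\infty)$ whose components are non-negative and non-increasing. If $z_1$ had a zero, the whole solution would vanish beyond it. So $z_1>0$, and $h_\infty:=r^{1-n}z_1$ is positive with negative derivative. Integration over unit intervals gives
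\begin{align*}
z_2(r)&\geq(r+1)^{1-n}z_3(r+1)\geq z_4(r+2)\\
&\geq\tfrac r4z_2(r+3)+\tfrac{n-1}4(r+3)^{1-n}z_1(r+3).
\end{align*}
Thus $z_2$, and then every $z_i$, decays faster than any exponential. By the system, so do all their derivatives.
\end{proof}

\subsection{A density lemma}
Let $I=[r_0,r_1]\subset(0,\infty)$. Let $\cV(I)$ be the set of equivariant maps whose blocks satisfy $h\in C_c^\infty((r_0,r_1))$ if $l\geq1$, and $h'\in C_c^\infty((r_0,r_1))$ if $l=0$. For any equivariant $V$ let
$$J_V(r):=\int_{r_0}^rs^\gamma\,\cR(V)(s)\dd s,\qquad r\in I .$$

\begin{lem}\label{dense}
There is $\varrho=\varrho(n)\geq1$ such that, if $r_0<\varrho$ and $r_1>2\varrho$, then $\{J_V:V\in\cV(I)\}$ is dense in $\{J\in C(I):J(r_0)=0\}$ for the uniform norm.
\end{lem}

\begin{proof}
The set in question is a convex cone. Suppose that it is not dense. By the Hahn--Banach theorem there is a non-zero finite signed measure $\mu$ on $(r_0,r_1]$ with $\int J_V\dd\mu\geq0$ for all $V\in\cV(I)$. The function $\xi(r):=\mu([r,r_1])$ is left continuous, has bounded variation, and is not identically zero on $(r_0,r_1)$. By Fubini's theorem,
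\begin{equation}\label{dual}
\int_I\xi\,r^\gamma\,\cR(V)\dd r\geq0\qquad\text{for all }V\in\cV(I).
\end{equation}

Let $v\in C_c^\infty((r_0,r_1))$. First take $V=g$ with $g'=ve^{ikr}$, divide \eqref{dual} by $k^2$ and let $k\to\infty$. By \eqref{twist} we get $\int\xi\,(r^\gamma v^2)'\leq0$. Since $v$ is arbitrary, $\xi$ is non-decreasing. Next take $V=vY_l$, divide by $\lambda_l^2$ and let $l\to\infty$. We get $\int\xi\,r^{\gamma-4}(v^2)'\geq0$, so $r^{\gamma-4}\xi$ is non-increasing. Hence, for $r_0<r<r'<r_1$,
$$\xi(r)\leq\xi(r')\leq(r/r')^{\gamma-4}\xi(r).$$
As $\gamma>4$, it follows that $\xi\leq0$, and that $\xi$ vanishes identically if it vanishes at one point. So $\xi<0$, and $2^{4-\gamma}|\xi(\varrho)|\leq|\xi|\leq|\xi(\varrho)|$ on $[\varrho,2\varrho]$.

Finally fix a real function $g$ with $0\neq g'\in C_c^\infty((1,2))$, and take $V=g(r/\varrho)$. With $s=r/\varrho$,
$$\cR(V)=\varrho^{-1}\bigl(\tfrac14s\,g'(s)^2+\varrho^{-4}g'(s)\,\Delta^2g(s)\bigr).$$
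The integral in \eqref{dual} is thus at most $|\xi(\varrho)|\varrho^\gamma(-c+C\varrho^{-4})$, where $c,C>0$ depend only on $n$. This is negative for $\varrho$ large, which contradicts \eqref{dual}.
\end{proof}

\subsection{Proof of Theorem \ref{shrinker}}
Choose $r_-\in(0,1)$ with $h_0'>0$ on $[0,r_-]$, and let $r_+:=3\varrho$. Let $v$ be smooth, positive on $(r_-,r_+)$ and zero elsewhere. Define blocks $z$ and $g_0$ of degree zero by $z'=v$ and $g_0'=ve^{ir}$. The equation
$$\cL_1h=-\frac{\cR(z)+\cR(g_0)}{h'}$$
is a regular ordinary differential equation wherever $h'\neq0$. Its right side vanishes outside $(r_-,r_+)$. We use it to continue $h_0$ slightly to the right of $r_-$, and $h_\infty$ slightly to the left of $r_+$. We then join the two pieces to a smooth positive function $h$ on $(0,\infty)$. For $U_0:=(h\omega,z,g_0)$, the function $\cR(U_0)$ has compact support in $(r_-,r_+)$. Choose $I=[r_0,r_1]\subset(r_-,r_+)$ whose interior contains this support and $[\varrho,2\varrho]$.

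We claim that there is $V\in\cV(I)$ such that $J:=J_{U_0}+J_V$ satisfies
\begin{equation}\label{J}
J(r_1)=0,\qquad |J|<\min_Ir^\gamma v^2\quad\text{on }I .
\end{equation}
Indeed, by Lemma \ref{dense} we can approximate each of the two functions $-J_{U_0}\pm\tau(r-r_0)$, with $\tau>0$ small. This gives two choices of $J$ which satisfy the inequality in \eqref{J} and have opposite signs at $r_1$. A convex combination of them satisfies \eqref{J}.

The function $J$ is smooth and vanishes near both ends of $I$. Define $\phi$ by
$$\phi':=\Bigl(1+\frac{2J}{3r^\gamma v^2}\Bigr)^{1/2}\ \text{ on }I,\qquad\phi':=1\ \text{ outside }I,$$
and let $g'=ve^{i\phi}$. By \eqref{twist},
$$\cR(g)-\cR(g_0)=-r^{-\gamma}J'=-\cR(U_0)-\cR(V).$$
Hence $U:=(h\omega,z,g,V)$ is smooth in $\R^n$ and satisfies $\cR(U)=0$, that is, \eqref{orth}.

It remains to identify the image. For $r\geq r_+$ all blocks but the first are constant, so
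\begin{equation}\label{tail}
U=p+(h_\infty(r)\omega,0),\qquad\cL U=0\qquad(r\geq r_+)
\end{equation}
for some point $p$. This gives the decay. The map $U$ is an immersion at the origin because $h'(0)=1$. It is an immersion elsewhere because $h>0$, and because $h'$ and $z'$ have no common zero. Suppose that $U(r\omega)=U(r'\omega')$. Then $z(r)=z(r')$, so either $r=r'$, or both radii lie in $[0,r_-]$, or both lie in $[r_+,\infty)$. Since $h$ is strictly monotone on these two intervals, $r=r'$ in all cases, and then $r\omega=r'\omega'$. Also $p\notin U(\R^n)$, since the first block vanishes only at the origin and $z(0)\neq z(r_+)$.

Use $h_\infty(r)\omega$ as a chart at infinity. This makes $\R^n\cup\{\infty\}$ a manifold diffeomorphic to $S^n$, and $U$, with $U(\infty):=p$, is an injective immersion of it. The image $N$ is an embedded sphere, which by \eqref{tail} is flat near $p$. \qed

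\section{Clamped boundary values: proof of Theorem \ref{endpoint}}\label{clamped}

Constants may now depend on $U$ and $\Omega$. Let $\phi$ be a clamped eigenfunction of $\Delta^2$ in $\Omega$, with eigenvalue $\mu$. After a translation and a normalization, $0\in\Omega$ and $\phi(0)=1$. We take $x_0=0$. The function $Z:=e^{-\mu t}\phi$ is clamped, solves $\cH Z=0$ and equals $1$ at the origin.

Let $\ell:=|t|^{1/4}$. Let $\bar u:=U(x/\ell)$ for $t<0$ and $\bar u:=p$ for $t\geq0$. By the decay of $U$, the map $\bar u$ is smooth in $\R^{n+1}\setminus\{0\}$.

\subsection{A semilinear equation for the perturbation}
For $q\in N$ and $w\in\R^d$ with $|w|<\delta_0$, where $\delta_0$ is small, let $\Theta(q,w)$ be the point of $N$ near $q$ for which $P(q)(\Theta-q)=P(q)w$. The map $\Theta$ is smooth and $\Theta(q,0)=q$. Its derivative $\Theta_w$ takes values in $T_\Theta N$ and satisfies $P(q)\Theta_w=P(q)$, and $P(q)$ is injective on $T_\Theta N$. For $q$ near $p$ we have $\Theta(q,w)=q+P(p)w$.

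We look for a solution of the form $u=\Theta(\bar u,w)$, and we let
$$\mathcal F(w):=P(\bar u)P(u)\cH u+P^\perp(\bar u)\cH w .$$
The two terms are orthogonal, so $\mathcal F(w)=0$ implies \eqref{flow}. By the chain rule, $\cH u-\Theta_w\cH w$ involves only spatial derivatives of $w$ of order at most three. Hence, for $t<0$,
$$\mathcal F(w)=\cH w+\ell^{-4}G(x/\ell,w,\ell\nabla w,\ell^2\nabla^2w,\ell^3\nabla^3w)$$
with $G$ smooth, while $\mathcal F(w)=\cH w$ for $t\geq0$. Since $\bar u$ is a solution, $G(y,0)=0$. By \eqref{tail} there is $R$ such that $G(y,\cdot)=0$ for $|y|\geq R$. We split off the linear part and write
$$\mathcal F(w)=\cH w+\cB w+\mathcal N(w),\qquad\cB w=\sum_{j=0}^3\ell^{j-4}B_j(x/\ell)\nabla^jw .$$
Both $\cB w$ and $\mathcal N(w)$ vanish outside $\cP:=\{t<0,\ |x|<R\ell\}$, and on $\cP$ the quantities $\rho$ and $\ell$ are comparable.

\subsection{The linearized problem}
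For $0<\beta<1$ we use the norms
$$\|g\|_Y:=\sup\rho^{4-\beta}|g|,\qquad\|w\|_X:=\sum_{j=0}^3\sup\rho^{j-\beta}|\nabla^jw| .$$
Let $Y$ and $X$ be the corresponding Banach spaces of functions on $\R^{n+1}\setminus\{0\}$ which are continuous, together with the derivatives that occur in the norm. Let $Y_T$ and $X_T$ be the analogous spaces on $(\overline\Omega\times[-T,T])\setminus\{0\}$, where the elements of $X_T$ are also required to be clamped. Define
$$G_0g(z):=\int_{\R^{n+1}}\bigl(\Gamma(z-z')-\Gamma(-z')\bigr)g(z')\dd z' .$$
The homogeneous dimension is $n+4$, and by \eqref{Gamma} the kernel is bounded by $C\rho(z)\rho(z')^{-n-1}$ when $\rho(z')\geq2\rho(z)$. The integrals for $\nabla^jG_0g$, $j\leq3$, therefore converge absolutely. By scaling, $G_0:Y\to X$ is bounded. Moreover $\cH G_0g=g$.

\begin{lem}\label{invert}
There is $\beta\in(0,1)$ such that $I+\cB G_0$ is invertible on $Y$.
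\end{lem}

\begin{proof}
The operator $K:=\cB G_0$ maps $Y$ into the closed subspace $Y_{\cP}$ of functions which vanish outside $\cP$. It is enough to invert $I+K$ on $Y_{\cP}$, since $I-(I+K)^{-1}K$ is then the inverse on $Y$.

Let $E:=C_0(B_R,\mathbb C^d)$. We write $g\in Y_{\cP}$ as
$$g(x,t)=|t|^{-1}\tilde g(s)(x/\ell),\qquad s=\log|t| .$$
Then $\tilde g:\R\to E$ is continuous, and $\|g\|_Y$ is comparable to $\sup_se^{-\beta s/4}\|\tilde g(s)\|_E$. Since $K$ commutes with parabolic dilations,
$$\widetilde{Kg}(s)=\int_\R k(\sigma)\,\tilde g(s+\sigma)\dd\sigma,$$
where
$$k(\sigma)\psi:=\sum_{j=0}^3B_j\nabla^j\int\bigl(\Gamma(\cdot-x',e^\sigma-1)-\Gamma(x',e^\sigma)\bigr)\psi(e^{-\sigma/4}x')\dd x' .$$
For $\sigma\neq0$ this operator has a smooth kernel. So it is compact on $E$ and depends continuously on $\sigma$ in norm. By \eqref{Gamma}, its norm is at most $C$ for $\sigma<0$, at most $C\sigma^{-3/4}$ for $0<\sigma\leq1$, and at most $Ce^{-\sigma/4}$ for $\sigma\geq1$. Hence
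$$A(\zeta):=\int_\R e^{\zeta\sigma/4}k(\sigma)\dd\sigma,\qquad0<\operatorname{Re}\zeta<1,$$
is a holomorphic family of compact operators. It tends to zero in norm along vertical lines, by the Riemann--Lebesgue lemma. By the analytic Fredholm theorem, $I+A(\zeta)$ is invertible outside a countable set. We choose $\beta$ so that the line $\operatorname{Re}\zeta=\beta$ misses this set, and apply the Wiener lemma to $e^{\beta\sigma/4}k(\sigma)$. The inverse preserves real valued functions because $K$ does.
\end{proof}

\begin{lem}\label{right}
With this $\beta$, and for all small $T$, the operator $\cH+\cB$ has a linear right inverse $S_T:Y_T\to X_T$ whose norm is bounded independently of $T$.
\end{lem}

\begin{proof}
Let $\|g\|_{Y_T}\leq1$. Extending the bounded function $\rho^{4-\beta}g$, we extend $g$ linearly to an element of $Y$ of norm at most $C$. Let $w_1:=G_0(I+\cB G_0)^{-1}g$. Then $\|w_1\|_X\leq C$ and $(\cH+\cB)w_1=g$.

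Fix $\chi\in C_c^\infty(\Omega\times(-1,1))$ with $\chi=1$ near the origin. The function $\cH((1-\chi)w_1)$ is bounded by $C$ in $\Omega\times(-1,1)$ and vanishes near the origin. Let $w_2$ be the clamped solution of $\cH w_2=\cH((1-\chi)w_1)$ from Subsection \ref{linear}, and let
$$w:=\chi w_1+w_2-w_2(0)Z .$$
Then $w$ is clamped and $\cH w=\cH w_1$. In a fixed neighbourhood of the origin, $w-w_1=w_2-w_2(0)Z$ is a bounded solution of the homogeneous equation which vanishes at the origin. By interior estimates, $|w-w_1|\leq C\rho$ and $|\nabla^j(w-w_1)|\leq C$ for $j\leq3$ there. Hence $\|w\|_{X_T}\leq C$. For small $T$ we also get $|\cB(w-w_1)|\leq C\ell^{-3}$ on $\cP\cap\{t\geq-T\}$, and so
$$\|(\cH+\cB)w-g\|_{Y_T}\leq CT^{(1-\beta)/4}.$$
The map $g\mapsto w$ is linear, and a Neumann series removes the error.
\end{proof}

\subsection{Proof of Theorem \ref{endpoint}}
Fix $\chi_0\in C_c^\infty(\Omega)$ with $\chi_0=1$ near $0$, and let $w_0:=(1-\chi_0)(p-\bar u)$. The function $w_0$ is smooth, and its derivatives on $\overline\Omega\times[-T,T]$ tend to zero uniformly as $T\to0$. For small $T$ it vanishes on $\cP\cap\{t\geq-T\}$. Then the equation $\mathcal F(w_0+w)=0$ follows from
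\begin{equation}\label{fix}
w=-S_T\bigl(\cH w_0+\mathcal N(w)\bigr).
\end{equation}
Fix a closed ball about zero in $X_T$, with radius independent of $T$, on which $|w|\leq\delta_0/2$. On $\cP$ we have $\ell^j|\nabla^jw|\leq C\ell^\beta\|w\|_{X_T}$. Since $\mathcal N$ vanishes to second order, its Lipschitz constant from this ball to $Y_T$ is at most $CT^{\beta/4}$. Also $\|\cH w_0\|_{Y_T}\to0$ as $T\to0$. By the contraction principle, \eqref{fix} has a solution $w$ when $T$ is small. Let $u:=\Theta(\bar u,w_0+w)$.

Away from the origin, $w$ is a clamped solution of a semilinear equation with smooth coefficients, and $\nabla^jw$ is locally bounded for $j\leq3$. By the $L^q$ and Schauder estimates, $w$ is smooth there, up to $\partial\Omega$, after we halve $T$. Near $\partial\Omega$ we have $u=p+P(p)w$. This proves (i).

By the chain rule,
$$|\nabla^2u|+|\nabla u|^2\leq C\ell^{-2}e^{-|x|/\ell}1_{\{t<0\}}+C|x|^{\beta-2}.$$
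Both terms are bounded in $L^{n/2}(\Omega)$ uniformly in $t$, which proves (ii).

Next, $\int|\partial_t\bar u|^2\dd x\leq C|t|^{n/4-2}$, which is integrable because $n\geq5$. We have $|w|\leq C\rho^\beta$ and $|\cH w|\leq C\rho^{\beta-4}$. The interior $L^2$ estimate therefore bounds the integral of $|\partial_tw|^2$ over $\{r<\rho<2r\}$ by $Cr^{n-4+2\beta}$ for small $r$. Summing over dyadic $r$ gives $\partial_tu\in L^2$. Since $u$ is smooth in $t$ for each $x\neq0$, and solves \eqref{flow} classically for $t\neq0$, it is a weak solution.

Finally, $u(\ell y,t)\to U(y)$ as $t\uparrow0$ for each fixed $y$. As $U$ is not constant, (iii) follows. \qed

\section{Concluding remarks}\label{conc}

The target in Theorem \ref{shrinker} is built for the purpose, and the duality argument gives no bound for its codimension. We do not know whether the endpoint criterion holds for a particular target such as the round sphere. The construction says nothing about $n=4$, where the endpoint class is the energy class. Theorem 1.8 in \cite{HHW} also asserts uniqueness under \eqref{Serrin}. Our example disproves the regularity assertion at the endpoint, but it does not decide whether uniqueness survives there.

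In Theorem \ref{eps} we do not know whether the Morrey bound for $\partial_tu$ can be dropped altogether. The hypothesis \eqref{hyp} is imposed at all scales, as in \cite{HHW}. To obtain a partial regularity theorem from it, one would have to propagate \eqref{hyp} from a single scale, and that is not done here.

\begin{thebibliography}{99}

\bibitem{BP} S. Bochner and R. S. Phillips, \emph{Absolutely convergent Fourier expansions for non-commutative normed rings}, Ann. of Math. 43 (1942).

\bibitem{CWY} S.-Y. A. Chang, L. Wang and P. C. Yang, \emph{A regularity theory of biharmonic maps}, Comm. Pure Appl. Math. 52 (1999).

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003).

\bibitem{Ga} A. Gastel, \emph{The extrinsic polyharmonic map heat flow in the critical dimension}, Adv. Geom. 6 (2006).

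\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).

\bibitem{HHW} J. Hineman, T. Huang and C. Wang, \emph{Regularity and uniqueness of a class of biharmonic map heat flows}, Calc. Var. Partial Differential Equations 50 (2014). Statements are numbered as in arXiv:1208.4287, which has the title \emph{Regularity and uniqueness of the heat flow of biharmonic maps}.

\bibitem{La} T. Lamm, \emph{Heat flow for extrinsic biharmonic maps with small initial energy}, Ann. Global Anal. Geom. 26 (2004).

\bibitem{LR} T. Lamm and T. Rivi\`ere, \emph{Conservation laws for fourth order systems in four dimensions}, Comm. Partial Differential Equations 33 (2008).

\bibitem{MN} E. M\"ader-Baumdicker and N. Neumann, \emph{A monotonicity formula for the extrinsic biharmonic map heat flow}, arXiv:2504.06089.

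\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{On pointwise interpolation inequalities for derivatives}, Math. Bohem. 124 (1999).

\bibitem{Mo} R. Moser, \emph{Weak solutions of a biharmonic map heat flow}, Adv. Calc. Var. 2 (2009).

\bibitem{Na} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956).

\bibitem{Pr} J. Pr\"uss, \emph{Evolutionary Integral Equations and Applications}, Birkh\"auser, 1993.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982).

\bibitem{So} V. A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Proc. Steklov Inst. Math. 83 (1965).

\bibitem{St} M. Struwe, \emph{Partial regularity for biharmonic maps, revisited}, Calc. Var. Partial Differential Equations 33 (2008).

\bibitem{Ta} T. Tao, \emph{Geometric renormalization of large energy wave maps}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2004).

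\bibitem{To} P. Topping, \emph{Winding behaviour of finite-time singularities of the harmonic map heat flow}, Math. Z. 247 (2004).

\bibitem{W04} C. Wang, \emph{Stationary biharmonic maps from $\R^m$ into a Riemannian manifold}, Comm. Pure Appl. Math. 57 (2004).

\bibitem{W07} C. Wang, \emph{Heat flow of biharmonic maps in dimensions four and its application}, Pure Appl. Math. Q. 3 (2007).

\bibitem{W08} C. Wang, \emph{Heat flow of harmonic maps whose gradients belong to $L^n_xL^\infty_t$}, Arch. Ration. Mech. Anal. 188 (2008).

\bibitem{W12} C. Wang, \emph{Well-posedness for the heat flow of biharmonic maps with rough initial data}, J. Geom. Anal. 22 (2012).

\bibitem{Wh} B. White, \emph{Nonunique tangent maps at isolated singularities of harmonic maps}, Bull. Amer. Math. Soc. 26 (1992).

\end{thebibliography}

\end{document}
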